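\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\it Proof:\/}}{\hfill$\Box$\vskip 0.08in}
\newcommand{\Sk}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cT}{{\cal T}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\begin{center}
{\LARGE\bf Kauffman bracket skein module of a Dehn filling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}\\
Let $W$ be a knot exterior whose skein module is finitely generated over the skein
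algebra of its boundary. We prove that the Dehn fillings of $W$ with infinitely
generated skein module over $\Q[A^{\pm1}]$ are exactly those along the slopes of the
$A$-polynomial. We deduce that a filling of a hyperbolic once-punctured torus bundle of
odd trace, or of a hyperbolic two-bridge knot exterior, has a finitely generated skein
module if and only if it contains no essential surface.

\section{The main theorem.}\label{1}

Przytycki \cite{P} showed that spheres leave no trace in the Kauffman bracket skein
module once all the elements $A^k-1$ are inverted. Over Laurent polynomials, essential
surfaces are expected to govern the module \cite[Problem 1.92(E)]{Ki}. Detcherry,
Kalfagianni and Sikora conjectured that the skein module of a closed 3-manifold is
finitely generated exactly when the manifold has no essential surface
\cite[Conjecture 1.1]{DKS2}. We study this conjecture under Dehn filling.

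Manifolds are compact, connected and oriented, and essential surfaces are two-sided and
may be spheres. Put $R=\Z[A^{\pm1}]$, $R_\Q=\Q[A^{\pm1}]$ and $\delta=-A^2-A^{-2}$.

\begin{definition}\label{1.1}
\begin{enumerate}
\item[(1)] $\Sk(N)$ is the $R$-module spanned by framed links in $N$, modulo
$L_+=AL_0+A^{-1}L_\infty$ and $L\sqcup\bigcirc=\delta L$. It is a right module over the
algebra $\Sk(\partial N\times I)$. We write $\Sk(N;R')$ for other coefficient rings, and
$\Sk_\zeta(N)$ for complex coefficients with $A=\zeta$.
\item[(2)] $N$ is {\em boundary-finite} if, for some integer $n\ge1$, the module
$\Sk(N)[1/n]$ is finitely generated over $\Sk(\partial N\times I)[1/n]$.
\item[(3)] Let $\partial W$ be a torus. A slope $\mu$ is {\em $SL_2$-detected} if some
curve of $SL_2(\C)$-characters of $\pi_1W$ has an ideal point at which the trace of $\mu$
is finite and the trace of another peripheral element is infinite. Abelian curves are
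allowed. {\em $PSL_2$-detected} slopes are defined in the same way, with squared traces.
\end{enumerate}
\end{definition}

The $SL_2$-detected slopes are those of the sides of the Newton polygon of the
$A$-polynomial, abelian factor included \cite{CCGLS}. Detected slopes of either kind are
boundary slopes \cite{CS,BZ}. Write $W(\mu)$ for the filling of $W$ along $\mu$.

\begin{theorem}\label{1.2}
Let $W$ be boundary-finite, with $\partial W$ a torus.
\begin{enumerate}
\item[(a)] If $\mu$ is not $PSL_2$-detected, then $\Sk(W(\mu))[1/n]$ is finitely
generated over $R[1/n]$ for some integer $n\geq 1$.
\item[(b)] If $\mu$ is $SL_2$-detected, then $\Sk(W(\mu);R_\Q)$ is not finitely
generated. It stays infinitely generated after any one nonzero polynomial is inverted.
\end{enumerate}
If $H^2(W;\Z/2)=0$, as for a knot in a homology sphere, then $\Sk(W(\mu);R_\Q)$ is
finitely generated if and only if $\mu$ is not $SL_2$-detected.
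\end{theorem}

\begin{theorem}\label{1.3}
Let $W$ be a hyperbolic once-punctured torus bundle over the circle, or the exterior of a
hyperbolic two-bridge knot. Let $M$ be any Dehn filling of $W$.
\begin{enumerate}
\item[(a)] If $M$ has no essential surface, then $\Sk(M;R_\Q)$ is finitely generated.
\item[(b)] Suppose that $W$ is a two-bridge knot exterior, or that its monodromy has odd
trace. If $M$ has an essential surface, then neither $\Sk(M;R_\Q)$ nor $\Sk(M)$ is
finitely generated.
\end{enumerate}
\end{theorem}

Part (a) and \cite[Theorem 1.1]{DKS1} give the following.

\begin{corollary}\label{1.4}
In case (a) of Theorem \ref{1.3}, $\dim\Sk(M;\Q(A))$ lies between the number of
$SL_2(\C)$-characters of $\pi_1M$ and the length of the character scheme.
\end{corollary}

Earlier work covers integral surgeries on the trefoil \cite{Bu1} and Seifert manifolds
\cite{DKS2}. Finite generation was proved in \cite{DKS1} for the non-Haken fillings of the
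figure-eight knot and of $(2,2k+1)$-torus knots. The closest antecedent of Theorem
\ref{1.2}(a) is Detcherry's treatment of almost all fillings of a two-bridge knot
\cite{D}; see also \cite{K}. The general obstruction to finite generation found in
\cite{DKS1} is an infinite character variety of the closed manifold. Theorem \ref{1.2}(b)
needs only an ideal point for the knot exterior. We do not prove the conjecture for all
closed manifolds, and Section \ref{8} says what is missing.

\section{Basic properties of skein modules}\label{2}

The following proposition collects the results on skein modules that we quote. The
Chebyshev polynomials $T_k$ are defined by $T_k(z+z^{-1})=z^k+z^{-k}$. For a framed knot
$K$, the skein $T_k(K)$ is formed by reading powers of $K$ as parallel copies.

\begin{proposition}\label{2.1}
\begin{enumerate}
\item[(1)] \cite{P} Attaching a 2-handle induces a surjection of skein modules. Its kernel
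is spanned by the differences $L-sl(L)$, for all links $L$ and all slides over the handle.
Attaching a 3-handle induces an isomorphism.
\item[(2)] \cite{P} $\Sk(N;R')=\Sk(N)\otimes_RR'$. For a surface $F$, the multicurves
without contractible components are a basis of $\Sk(F\times I)$. In particular the skein
module of a handlebody is free.
\item[(3)] \cite{AF,FKL} Let $F$ have an ideal triangulation with edge set $E$.
Intersection numbers with the edges identify the basis multicurves $b_a$ with the elements
$a$ of a finitely generated submonoid $\Lambda\subset\Z_{\ge0}^E$. The product $b_ab_{a'}$
is a power of $A$ times $b_{a+a'}$, plus a combination of $b_c$ with $c\ne a+a'$ and
$c\le a+a'$ in every coordinate.
\item[(4)] \cite{FG} The skein algebra of the torus has a basis formed by $1$ and the
elements $e_v=e_{-v}$, $0\neq v\in\Z^2$. Here $e_{kv}=T_k(e_v)$, and $e_v$ is the curve of
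class $v$ when $v$ is primitive. With $e_0=2$,
$$e_ve_w=A^{\det(v,w)}e_{v+w}+A^{-\det(v,w)}e_{v-w}.$$
\item[(5)] \cite{Bu2,PS} For a handlebody $H$, the rule $K\mapsto-\tr\rho(K)$ embeds
$\Sk_{-1}(H)$ in the ring of functions on ${\rm Hom}(\pi_1H,SL_2(\C))$.
\item[(6)] \cite{BW,L2,LP} Let $\zeta$ be a root of unity, $m$ the order of $\zeta^4$, and
$\epsilon=\zeta^{m^2}$. Applying $T_m$ to every component defines a linear map
$\Sk_\epsilon(N)\to\Sk_\zeta(N)$. Passing $T_m(K)$ through another strand multiplies a
skein in $\Sk_\zeta(N)$ by $\zeta^{2m}=\pm1$.
\item[(7)] \cite[Section 2]{DKS1} Let $M$ be closed, let $\zeta$ have order $2m$ with $m$
odd, and let $\chi$ be an $SL_2(\C)$-character of $\pi_1M$. There is a nonzero functional
$f_\chi$ on $\Sk_\zeta(M)$ with $f_\chi(L\cup T_m(K))=-\chi(K)f_\chi(L)$.
\end{enumerate}
\end{proposition}

In (6) we have $\epsilon^4=1$. Since $T_{2m}=T_m^2-2$, the skein $T_{2m}(K)$ passes through
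any strand with no sign. This identity is supported in a union of handlebodies, so by (2)
it already holds over $\Z[\zeta]$.

\section{Outline of the proof of the main theorem.}\label{3}

\begin{enumerate}
\item[1.] For a system of curves $\nu\subset\partial N$, we filter the skein algebra of the
boundary by intersection number with $\nu$. Finite generation over the part of degree zero
is then decided by finitely many ideals of leading coefficients.
\item[2.] A proper ideal of this kind survives modulo a large prime $p$. It is therefore
visible at a root of unity of order divisible by $p$ (Lemma \ref{4.2}).
\item[3.] At a root of unity the question becomes one about traces. This gives a handle
addition theorem (Theorem \ref{5.3}), and Theorem \ref{1.2}(a) is a special case of it.
\item[4.] After inverting the single element $A^4-1$, a Dehn filling imposes just two
families of relations (Lemma \ref{6.2}).
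\item[5.] At a detected slope these relations have a common leading coefficient
$x+A^{2k+2}$ in degree $k$. It fails to be invertible for infinitely many $k$, which gives
Theorem \ref{1.2}(b).
\item[6.] Theorem \ref{5.3}, applied to a handlebody, reduces boundary-finiteness to a
statement about actions on trees. We check that statement for the manifolds of Theorem
\ref{1.3}.
\end{enumerate}

\section{Specialization lemma.}\label{4}

Let $\Sigma$ be a closed oriented surface with no sphere component. Let $\nu$ be a union of
disjoint essential simple closed curves on it. Put one puncture on each curve of $\nu$ and
one on each component of $\Sigma$ that misses $\nu$. The curves of $\nu$ become ideal arcs,
which we extend to an ideal triangulation. Let $\cA$ be the skein algebra of the punctured
surface. It maps onto $\Sk(\Sigma\times I)$.

For $a\in\Lambda$, let $\deg a$ be the sum of the coordinates of $a$ on the arcs of $\nu$.
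Let $\cA_k$ be the span of the $b_a$ with $\deg a\le k$. Then $\cA_0$ is the subalgebra
spanned by the links in $(\Sigma-\nu)\times I$.

Order $\Lambda$ first by degree, then by the sum of all coordinates, then
lexicographically. This is a well-ordering compatible with addition. By Proposition
\ref{2.1}(3), the leading term of $b_ab_{a'}$ is a unit times $b_{a+a'}$.

The elements of $\Lambda$ of degree at most $k$ are sums of an element of a fixed finite set
and an element of degree zero. Induction on the leading term then shows that $\cA_k$ is a
finitely generated right $\cA_0$-module.

Fix a coefficient ring $R'$ and a finitely generated right $\cA$-module $P=\cA^s/I$. Let
$u_1,\dots,u_s$ be the standard basis of $\cA^s$, and order the monomials $u_ib_a$ first by
$a$ and then by $i$. Let $J_{a,i}\subset R'$ be the ideal formed by $0$ and the leading
coefficients of those elements of $I$ whose leading monomial is $u_ib_a$.

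\begin{lemma}\label{4.1}
\begin{enumerate}
\item[(a)] If $R'$ is Noetherian, there are only finitely many distinct ideals $J_{a,i}$.
\item[(b)] $P$ is finitely generated over $\cA_0$ if and only if $J_{a,i}=R'$ for all $i$
and all $a$ of sufficiently large degree.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $J_{a,i}\subset J_{a+a',i}$. So for each $i$, the sum $\bigoplus_aJ_{a,i}t^a$ is
an ideal of the Noetherian monoid ring $R'[\Lambda]$. Choose finitely many generators
$r_jt^{a_j}$. Each $J_{a,i}$ is generated by a subset of the $r_j$.

(b) Let $P_k$ be the image of $\cA_k^s$. It is finitely generated over $\cA_0$, and these
submodules exhaust $P$. Thus $P$ is finitely generated over $\cA_0$ exactly when $P=P_k$ for
some $k$. If $P=P_k$, each monomial of degree greater than $k$ leads a relation with leading
coefficient $1$. The converse follows by induction on the well-ordering.
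\end{proof}

Write $\Phi_l\in R$ for the $l$-th cyclotomic polynomial.

\begin{lemma}\label{4.2}
Let $R'=R[1/n]$, and let $P$ be a finitely generated $\cA$-module. Suppose that $P/\Phi_lP$
is finitely generated over $\cA_0$ for every $l$. Then $P[1/n']$ is finitely generated over
$\cA_0[1/n']$ for some integer $n'\geq 1$.
\end{lemma}
\begin{proof}
Let $J$ be an ideal that equals $J_{a,i}$ for elements $a$ of arbitrarily large degree. By
Lemma \ref{4.1}, it suffices to show that $J$ contains a nonzero integer. Suppose it does
not. Then $R'/J$ maps to a number field, so $J$ lies in maximal ideals of all but finitely
many residue characteristics.

The modules $R'/J_{a,i}$ have finitely many associated primes altogether. Suppose such a
prime $\mathfrak p$ contains $\Phi_l$. Then $A$ has a finite order $d_{\mathfrak p}$ in
$R'/\mathfrak p$. If $c_{\mathfrak p}$ is the characteristic of $R'/\mathfrak p$, then $l$ is
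$d_{\mathfrak p}$ times a power of $c_{\mathfrak p}$, or $l=d_{\mathfrak p}$ when
$c_{\mathfrak p}=0$.

Choose a maximal ideal $\mathfrak m\supset J$ whose residue characteristic $p$ divides none
of the $d_{\mathfrak p}$ and none of the nonzero $c_{\mathfrak p}$. Let $d$ be the order of
$A$ modulo $\mathfrak m$, and put $\Phi=\Phi_{dp}$. Since $\Phi\equiv\Phi_d^{\,p-1}$ modulo
$p$, we have $\Phi\in\mathfrak m$. By the choice of $p$, the element $\Phi$ is a
nonzerodivisor on every $R'/J_{a,i}$.

We claim that the leading ideals of $P/\Phi P$ lie in the images of the $J_{a,i}$. Take a
nonzero element in the image of $I$ modulo $\Phi$. Lift it to an element $w\in I$ whose
leading monomial $u_ib_a$ is as small as possible. Suppose the leading coefficient of $w$ is
$\Phi r$. Then $r\in J_{a,i}$, so some $w'\in I$ has leading term $ru_ib_a$, and $w-\Phi w'$
is a smaller lift. Hence the leading coefficient of $w$ survives modulo $\Phi$, which proves
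the claim.

Lemma \ref{4.1}(b), applied to $P/\Phi P$, now gives $J+(\Phi)=R'$. This is impossible,
since $J+(\Phi)\subset\mathfrak m$.
\end{proof}

The argument is a Gr\"obner basis form of generic freeness. Deciding finite generation from
behaviour at infinity is an idea of Bieri and Strebel \cite{BS}.

\section{Finite generation}\label{5}

For a group element $\gamma$, let $t_\gamma$ be the function
$\rho\mapsto(\tr\rho(\gamma))^2-2$ on $SL_2(\C)$-representations. In the next two lemmas,
$\zeta$ is a root of unity and $m$ is the order of $\zeta^4$.

\begin{lemma}\label{5.1}
Let $K_1,\dots,K_s$ be framed knots in a handlebody $H=F\times I$, with $F$ planar. Let $Q$ be
an integer polynomial with $Q(t_{K_1},\dots,t_{K_s})=0$. Then
$$Q(T_{2m}(K_1),\dots,T_{2m}(K_s))=0\quad\mbox{in }\Sk(H;\Z[\zeta]),$$
where monomials are formed by stacking in any fixed order.
\end{lemma}
\begin{proof}
The skein $w=Q(T_2(K_1),\dots,T_2(K_s))\in\Sk(H)$ is an integer combination of 2-cables of
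links. It vanishes at $A=-1$ by Proposition \ref{2.1}(5).

Consider a state of a blackboard 2-cable diagram on $F$. Let it have $\alpha$ smoothings of
type $A$, $\beta$ smoothings of type $A^{-1}$, and $c$ circles. Changing one smoothing changes
$c$ by one, because $F$ is planar. So $\alpha-\beta+2c$ is independent of the state modulo
$4$. For the oriented smoothing, $\alpha-\beta$ is the writhe, which is divisible by $4$.
Also $c$ is congruent modulo $2$ to the number of components plus the number of crossings,
which is even. Hence $\alpha-\beta+2c\equiv0\pmod4$ for all states.

Each trivial circle contributes $\delta$. It follows that the coefficient in $w$ of a basis
multicurve with $j$ components lies in $A^{2j}\Z[A^{\pm4}]$. Since $w$ vanishes at $A=-1$, it
vanishes at every fourth root of unity $\epsilon$.

Apply the map of Proposition \ref{2.1}(6) and use $T_2\circ T_m=T_{2m}$. This gives the
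identity over $\C$. It holds over $\Z[\zeta]$ because $\Sk(H)$ is free.
\end{proof}

Let $N$ have nonempty boundary. Write it as a handlebody $H$ with 2-handles attached. Let
$\cT$ be the ring generated over $\Z$ by the functions $t_\gamma$, $\gamma\in\pi_1H$. Let
$\cI$ be the ideal generated by the differences $t_\gamma-t_{\gamma'}$, where $\gamma$ and
$\gamma'$ have the same image in $\pi_1N$.

\begin{lemma}\label{5.2}
The ring $\cT/\cI$ acts on $\Sk(N;\Z[\zeta])$. The element $t_\gamma$ acts by inserting
$T_{2m}(K)$, for any framed knot $K$ in the class $\gamma$.
\end{lemma}
\begin{proof}
The insertion is unchanged when $K$ passes through another strand, by the remark after
Proposition \ref{2.1}. A self-crossing change or a framing change of $K$ takes place in a
handlebody disjoint from the rest of the link. There Lemma \ref{5.1} applies with $Q=z_1-z_2$.
So the insertion depends only on the image of $\gamma$ in $\pi_1N$, and the insertions commute.

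Every link in $N$ can be pushed into the lower half of $H=F\times I$. Lemma \ref{5.1}, applied
in the upper half, shows that the insertions satisfy all relations of $\cT$.
\end{proof}

Let $N[\nu]$ denote $N$ with 2-handles attached along $\nu\subset\partial N$.

\begin{theorem}\label{5.3}
Let $N$ be boundary-finite, with $\Sigma=\partial N$ nonempty and without sphere components.
Assume:
\begin{enumerate}
\item[$(*)$] At each ideal point of a curve of $PSL_2(\C)$-characters of $\pi_1N$, if all
loops in $\Sigma-\nu$ have finite squared trace, then so do all loops in $\Sigma$.
\end{enumerate}
Then $\Sk(N)[1/n]$ is finitely generated over $\Sk((\Sigma-\nu)\times I)[1/n]$ for some $n$.
In particular $N[\nu]$ is boundary-finite.
\end{theorem}
\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ be the components of a finite set of multicurves generating
$\Lambda$. Their coordinates also generate $\Lambda$.

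{\em Step 1: integral relations.} The character ring of $\pi_1H$ is integral over
$\cT\otimes\C$. Therefore $(\cT/\cI)\otimes\C$ is a finitely generated algebra, and each of its
points comes from a semisimple representation $\rho$ of $\pi_1H$.

All elements of $\ker(\pi_1H\to\pi_1N)$ have trace $\pm2$ under such a $\rho$. If their image
were not central, it would fix a unique line. By normality $\rho$ would preserve that line, so
$\rho$ would be diagonal. But a diagonal matrix of trace $\pm2$ is central. Thus $\rho$
descends to a $PSL_2(\C)$-representation of $\pi_1N$.

Character rings are finitely generated. So there are loops $\beta_1,\dots,\beta_l$ in
$\Sigma-\nu$ such that $t_\beta$ is integral over $\C[t_{\beta_1},\dots,t_{\beta_l}]$ for every
loop $\beta$ in $\Sigma-\nu$.

Suppose some $t_{\gamma_j}$ were not integral over this subalgebra of $(\cT/\cI)\otimes\C$. The
closure of the image of $(t_{\beta_1},\dots,t_{\beta_l},t_{\gamma_j})$ in
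$\C^l\times\mathbb P^1$ would then meet $\C^l\times\{\infty\}$. Curve selection would produce an
ideal point contradicting $(*)$.

So each $t_{\gamma_j}$ satisfies a monic equation over $\C[t_{\beta_1},\dots,t_{\beta_l}]$. By
linear algebra these equations can be taken over $\Q$. They then hold in $(\cT/\cI)[1/n]$ for
some $n$. Enlarge $n$ so that $P=\Sk(N)[1/n]$ is finitely generated over $\cA[1/n]$.

{\em Step 2: roots of unity.} Let $\zeta$ be a root of a cyclotomic polynomial $\Phi$, so that
$P/\Phi P=\Sk(N;\Z[1/n,\zeta])$. On this module $t_{\gamma_j}$ acts as the element
$T_{2m}(\gamma_j)$ of $\cA$, whose leading term is $\gamma_j^{2m}$.

By induction on leading terms, $\cA$ is spanned by the products of these elements with finitely
many $b_a$. So $P/\Phi P$ is finitely generated over the commutative algebra generated by the
operators $t_{\gamma_j}$. By Step 1 and Lemma \ref{5.2}, it is finitely generated over the
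algebra generated by the operators $t_{\beta_i}$. These act as elements of $\cA_0$.

{\em Step 3.} Lemma \ref{4.2} now gives the first assertion. The second follows from
Proposition \ref{2.1}(1), because the complement of a neighborhood of $\nu$ in $\Sigma$ lies in
$\partial N[\nu]$.
\end{proof}

Take $N=W$ and $\nu=\mu$. Condition $(*)$ says that $\mu$ is not $PSL_2$-detected. The boundary
of $W[\mu]$ is a sphere, whose skein algebra is $R$. This proves Theorem \ref{1.2}(a).

\section{Proof of the main theorem}\label{6}

Write $W(\mu)=W\cup V$, where $V$ is a solid torus. In this section $\cB$ is the skein algebra
of $\partial W$. Then $\Sk(W)$ is a right $\cB$-module and $\Sk(V)$ is a left $\cB$-module.
Choose coordinates for which Proposition \ref{2.1}(4) holds and $\mu=e_{(1,0)}$. Put
$$\lambda_j=e_{(j,1)},\qquad \eta=\lambda_1+A^3\lambda_0 .$$
Let $\cB_k$ be the span of $1$ and the $e_{(p,q)}$ with $|q|\le k$.

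\begin{lemma}\label{6.1}
The annihilator of the empty link of $V$ is the left ideal generated by $\mu-\delta$ and $\eta$.
\end{lemma}
\begin{proof}
This is the peripheral ideal of the unknot \cite{FGL}. We check it in our conventions.

Clearly $\mu\cdot\emptyset=\delta\emptyset$. The skein $z=\lambda_0\cdot\emptyset$ is a framed
core of $V$. So $\mu z=-(A^4+A^{-4})z$, and $\lambda_1\cdot\emptyset=cz$ for a unit $c$. The
identity $\mu\lambda_0=A^{-2}\lambda_0\mu+(A-A^{-3})\lambda_1$ forces $c=-A^3$. Hence both
elements annihilate $\emptyset$.

Work modulo the left ideal that they generate. The relations $\lambda_j(\mu-\delta)$ and $\eta$
reduce every $\lambda_j$ to a multiple of $\lambda_0$. For $k\ge2$, the relation
$e_{(j,k-1)}\eta$ makes $e_{(j+1,k)}$ a unit multiple of $e_{(j,k)}$ modulo $\cB_{k-2}$. So the
quotient is spanned by $1$ and the $e_{(0,k)}$, $k\ge1$. These map to the basis $1,T_k(z)$ of
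$\Sk(V)$.
\end{proof}

\begin{lemma}\label{6.2}
Let $W$ be any manifold with torus boundary. After $A^4-1$ is inverted,
$$\Sk(W(\mu))=\Sk(W)\big/\big(\Sk(W)(\mu-\delta)+\Sk(W)\eta\big).$$
\end{lemma}
\begin{proof}
Consider the skein algebra of tangles in $T^2\times I$ with two endpoints on each side. Let
$\mathfrak k$ be the two-sided ideal spanned by the tangles that miss some level
$T^2\times\{t\}$. We first show that $(A^4-1)\cdot{\rm id}\in\mathfrak k$.

Give braids a constant framing, perpendicular to the short segment that joins the two points.
Let $\sigma$ be the half twist. Let $X_i$ and $Y_i$ carry the $i$-th point once around the torus
in the two coordinate directions. In the braid group of the torus \cite{Bi}:
\begin{itemize}
\item $X_1X_2$ is central;
\item $X_2=\sigma^{\pm1}X_1\sigma^{\pm1}$;
\item the commutator of $X_1$ and $Y_2$ is conjugate to $\sigma^{\pm2}$.
\end{itemize}
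Modulo $\mathfrak k$, the Kauffman relation makes $\sigma$ the scalar $A^{\pm1}$. Hence $X_1^2$
commutes with $Y_2$, while $X_1Y_2=A^{\pm2}Y_2X_1$. As braids are invertible, $A^4=1$ in the
quotient.

So $(A^4-1)\cdot{\rm id}=\sum_jp_jq_j$. Here $p_j$ has its two endpoints on the side facing $W$,
and $q_j$ has its two endpoints on the side facing $V$.

By Proposition \ref{2.1}(1), the kernel of $\Sk(W)\to\Sk(W(\mu))$ is spanned by slide
differences. Each has the form $L\beta_0-L\beta_1$. Here $L$ is a tangle in $W$ with two
endpoints, and $\beta_0,\beta_1$ are framed arcs in a collar that become isotopic once $V$ is
attached. Then
$$(A^4-1)(L\beta_0-L\beta_1)=\sum_j(Lp_j)(q_j\beta_0-q_j\beta_1).$$
Each $Lp_j$ lies in $\Sk(W)$. Each $q_j\beta_0-q_j\beta_1$ lies in $\cB$ and annihilates the
empty link of $V$. Lemma \ref{6.1} now gives one inclusion between the relation modules. The
other inclusion is clear.
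\end{proof}

For the structure of these tangle algebras at generic $A$, see \cite{GJV}. The factor $A^4-1$
also appears in the torsion elements attached to tori in \cite{BD}.

\begin{lemma}\label{6.3}
Suppose $P(u,v)\in\C[u^{\pm1},v^{\pm1}]$ involves at least two different powers of $v$. For
either choice of sign, the number of distinct nonzero roots of $P(u,\pm u^j)$ tends to infinity
with $j$.
\end{lemma}
\begin{proof}
For large $j$, the monomials of $P$ stay distinct after the substitution, and the difference of
the extreme exponents tends to infinity. By the Vandermonde determinant, a Laurent polynomial
with $c$ monomials has no nonzero root of multiplicity $c$ or more.
\end{proof}

From now on $W$ is boundary-finite and the coefficients are $R_\Q$. Write $S=\Sk(W;R_\Q)$. Choose
generators $v_1,\dots,v_s$ of $S$ over $\cB$, and put $S_k=\sum_iv_i\cB_k$.

By Proposition \ref{2.1}(4), $\gr\cB$ embeds in the quantum torus with relation $xy=A^2yx$. The
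embedding sends $\mu$ to $x+x^{-1}$, and $e_{(p,k)}$ to $A^{pk}y^kx^p$ for $k\ge1$. In degree
$k\ge1$ its image is all of $y^kR_\Q[x^{\pm1}]$.

\begin{lemma}\label{6.4}
There are an integer $k_1$ and a finitely generated $R_\Q[x^{\pm1}]$-module $G$ with the following
property. For $k\ge k_1$ one can identify $S_k/S_{k-1}$ with $G$. Under these identifications, for
$j\geq1$ and $k-j\ge k_1$, right multiplication by $y^jf(x)$ from degree $k-j$ to degree $k$ is
multiplication by $f(A^{-2k}x)$.
\end{lemma}
\begin{proof}
For $k\ge1$, let $U_k\subset R_\Q[x^{\pm1}]^s$ consist of the vectors $(g_i)$ such that
$\sum_iv_iy^kg_i(A^{2k}x)$ vanishes in $S_k/S_{k-1}$. Multiplying on the right by $yx^p$ shows that
$x^pU_k\subset U_{k+1}$ for every $p\in\Z$. So the union $U$ of the $U_k$ is an
$R_\Q[x^{\pm1}]$-submodule. It is finitely generated, hence $U_k=U$ for all large $k$. Take
$G=R_\Q[x^{\pm1}]^s/U$. The formula for the action follows from $g(x)y=yg(A^2x)$.
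\end{proof}

\begin{lemma}\label{6.5}
If $\mu$ is $SL_2$-detected, then $G\otimes_{R_\Q}\Q(A)\ne0$.
\end{lemma}
\begin{proof}
Suppose not. Then a nonzero $f\in R_\Q$ kills $G$, and so $S[1/f]=S_{k_1}[1/f]$. This module is
finitely generated over $R_\Q[1/f][\mu]$.

Choose $\zeta$ of order $2m$, with $m$ odd and $f(\zeta)\ne0$. Then $\Sk_\zeta(W)$ is finitely
generated over $\C[T_m(\mu)]$. The operator $T_m(\lambda_0)$ commutes with $T_m(\mu)$. By the
Cayley--Hamilton theorem, there is a polynomial $Q$, monic in its second variable, such that
$Q(T_m(\mu),T_m(\lambda_0))$ annihilates $\Sk_\zeta(W)$.

Let $C$ be a curve of characters that detects $\mu$. The trace of $\lambda_0$ is infinite at the
given ideal point, so it is not constant on $C$. Consider the pairs $(u,v)$ of eigenvalues of
$\lambda_0$ and $\mu$ on a common eigenvector. They include all but finitely many points of an
irreducible curve $P(u,v)=0$ on which $u$ is not constant. In particular $P$ involves two different
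powers of $v$.

By Lemma \ref{6.3}, infinitely many of these points satisfy $v=u^j$ for some $j$, with $u\ne\pm1$.
At such a point the peripheral subgroup is diagonalizable, and the primitive class
$\mu\lambda_0^{-j}$ acts trivially. So infinitely many characters $\chi\in C$ extend over closed
Dehn fillings of $W$.

For each such $\chi$, Propositions \ref{2.1}(1) and \ref{2.1}(7) give a nonzero functional on
$\Sk_\zeta(W)$. It shows that $Q(-\chi(\mu),-\chi(\lambda_0))=0$. This equation therefore holds on
all of $C$. It makes the trace of $\lambda_0$ finite wherever the trace of $\mu$ is finite, which
is a contradiction.
\end{proof}

\noindent{\it Proof of Theorem \ref{1.2}(b):\/}
Invert a nonzero polynomial $f\in R_\Q$, without changing notation. We may replace $f$ by a
multiple. So assume that $A^4-1$ divides $f$, and that $f$ kills the $R_\Q$-torsion of $G$. This is
possible because $G$ is Noetherian. Now $G$ has no $R_\Q$-torsion, and $G\neq0$ by Lemma \ref{6.5}.
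By Lemma \ref{6.2}, the skein module of $W(\mu)$ is $S/\cJ$, where $\cJ=S(\mu-\delta)+S\eta$.

Proposition \ref{2.1}(4) gives
$$(\lambda_1+A\lambda_0)\,\eta=A^2(e_{(1,2)}+2)(\mu-\delta).$$
Indeed, both sides equal
$e_{(2,2)}+(A^4+1)e_{(1,2)}+A^4e_{(0,2)}+2A^2\mu+2A^4+2$.

The leading term of $e_{(1,2)}+2$ is $A^2y^2x$. So Lemma \ref{6.4} gives
$S=S(e_{(1,2)}+2)+S_{k_1+1}$. Together with the displayed identity, this yields
$$\cJ=S\eta+S_{k_1+1}(\mu-\delta).$$

The leading term of $\eta$ is $Ay(x+A^2)$. For $k>k_1$, the map that $\eta$ induces from degree
$k-1$ to degree $k$ is thus a unit times multiplication by $x+A^{2k+2}$ on $G$.

The module $G$ has finitely many associated primes, and none contains a nonzero element of $R_\Q$.
Each of them can therefore contain $x+A^{2k+2}$ for at most one $k$. So this multiplication is
injective for all $k>k_2$, for some $k_2\geq k_1+1$.

It follows that $\cJ\cap S_k=S_{k-1}\eta+S_{k_1+1}(\mu-\delta)$ for $k>k_2$. Hence the $k$-th graded
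piece of $S/\cJ$ is
$$G/(x+A^{2k+2})G\qquad(k>k_2).$$

Let $\mathfrak q$ be a minimal prime in the support of $G$. Either $\mathfrak q=0$, or $\mathfrak q$
is generated by an irreducible polynomial $P(A,x)$ that involves two different powers of $x$. In the
second case, Lemma \ref{6.3} shows that for all large $k$ the polynomial $P(A,-A^{2k+2})$ has a
nonzero root that is not a root of $f$. In both cases the support of $G$ meets the curve
$x=-A^{2k+2}$ for all large $k$.

By Nakayama's lemma, all graded pieces of $S/\cJ$ of large degree are nonzero. So $S/\cJ$ is not
finitely generated.

For the last assertion of Theorem \ref{1.2}, note that the obstruction to lifting a
$PSL_2(\C)$-representation to $SL_2(\C)$ lies in $H^2(W;\Z/2)$. When this group vanishes, the two
notions of detection agree.\hfill$\Box$

\section{Torus bundles and two-bridge knots}\label{7}

The skein module of a handlebody $H$ is generated over the boundary algebra by the empty link, so
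$H$ is boundary-finite. We apply Theorem \ref{5.3} to it.

An ideal point gives an action of $\pi_1H$ on a simplicial tree, without inversions. An element has
a fixed point exactly when its trace is finite \cite{CS,BZ}. A finitely generated group fixes a
point if each of its elements does \cite{Se}. So $(*)$ holds for $(H,\nu)$ if the following holds:
\begin{enumerate}
\item[$(**)$] Whenever $\pi_1H$ acts on a tree and the group of each component of $\partial H-\nu$
fixes a point, $\pi_1H$ fixes a point.
\end{enumerate}

Let $Y$ be a one-holed torus and $\widetilde Y$ its universal cover. Suppose $\pi_1Y$ acts on a
tree, and the stabilizer of a boundary line $p$ of $\widetilde Y$ fixes a vertex $v$. Send each
boundary line $gp$ to the vertex $gv$.

Essential arcs of $Y$ correspond to primitive vectors $\pm e\in\Z^2$. Let $w(e)$ be the distance
between the vertices assigned to the two ends of a lift of the arc $e$.

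An ideal triangulation of $Y$ consists of three arcs. Write $w_i=w(e_i)$, and number and orient the
arcs so that $w_1\ge w_2,w_3$ and $e_1=e_2+e_3$. Define a linear form $\ell$ on $\Z^2$ and a constant
$c$ by
$$\ell(e_2)=w_1-w_3,\qquad \ell(e_3)=w_1-w_2,\qquad c=w_2+w_3-w_1 .$$
Then $w_i=|\ell(e_i)|+c$ for $i=1,2,3$. These three equations determine $c$ and $\pm\ell$, because
the largest of the numbers $|\ell(e_i)|$ is the sum of the other two.

\begin{lemma}\label{7.1}
If $\pi_1Y$ fixes no point, then $\ell\ne0$, and $\ker\ell$ does not depend on the triangulation.
\end{lemma}
\begin{proof}
Any two triangulations are related by flips. Consider a flip that replaces $e_1$ by $e_1'$, where
the numbering is now arbitrary, and put $w_1'=w(e_1')$. The two arcs are the diagonals of a
quadrilateral in $\widetilde Y$ whose sides have weights $w_2,w_3,w_2,w_3$. By the four-point
condition in a tree, the maximum of $w_1+w_1'$, $2w_2$ and $2w_3$ is attained at least twice.

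Suppose $w_2\ne w_3$. Then $w_1+w_1'=2\max(w_2,w_3)$. We also have
$|\ell(e_1)|+|\ell(e_1')|=2\max(|\ell(e_2)|,|\ell(e_3)|)$. So the same $\ell$ and $c$ serve for both
triangulations, and $\ell\neq0$.

Suppose $w_2=w_3$, so that $w_1+w_1'\le2w_2$. Assume first that $w_1\le w_2$ and $w_1'\le w_2$. Then
the geodesics in the tree that correspond to two adjacent sides share an initial segment of length at
least $w_2/2$. So all four have the same midpoint. This point is fixed by the two side pairings,
which generate $\pi_1Y$. That is excluded by hypothesis.

Hence, after exchanging the two diagonals if necessary, $w_1>w_2>w_1'$. The forms of both
triangulations are then nonzero, and both vanish on $e_1'$.
\end{proof}

This is the tropical form of the Ptolemy relation, familiar from the coordinates of measured
laminations.

\begin{proposition}\label{7.2}
Hyperbolic once-punctured torus bundles are boundary-finite.
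\end{proposition}
\begin{proof}
Let $W$ be the mapping torus of a homeomorphism $\varphi$ of $Y$ that fixes $\partial Y$ pointwise.
The trace of $\varphi$ has absolute value greater than $2$, so $\varphi$ preserves no rational line.

Choose two arcs that cut one fiber into a disk $D$, and drill them out of $W$. The result is a
handlebody $H$, formed from $Y\times I$ and a 1-handle with co-core $D$. We have $W=H[\nu]$, where
$\nu$ consists of the meridians of the two arcs.

Let $a,b$ be the side pairings of a lift of $D$ to $\widetilde Y$. The corners of this lift lie on
the boundary lines $p$, $ap$, $bp$ and $abp=bap$. Lift $\varphi$ so that it fixes $p$ pointwise. Then
$\pi_1H=\langle a,b\rangle*\langle s\rangle$.

The surface $\partial H-\nu$ consists of the annulus $\partial Y\times I$ and four bands, one through
each corner of $D$. Its group contains the stabilizer of $p$ in $\pi_1Y$ and the four elements
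$$g^{-1}s\,\varphi(g),\qquad g\in\{1,a,b,ab\},$$
for the appropriate direction of the monodromy.

Let $\pi_1H$ act on a tree so that this group fixes a vertex $v$. Then $sv=v$ and
$s\varphi(g)v=gv$, so
\begin{equation}\label{e}
d(v,\varphi(g)v)=d(v,gv)\qquad(g=a,\ b,\ ab).
\end{equation}
The arcs from $p$ to $ap$, $bp$ and $abp$ form a triangulation of $Y$. By (\ref{e}), it has the same
weights as its image under $\varphi$. If $\pi_1Y$ fixed no point, Lemma \ref{7.1} would make
$\ker\ell$ a rational line invariant under $\varphi$. So $\pi_1Y$ fixes a point.

Let $z$ be the fixed point of $\pi_1Y$ nearest to $v$. For $g\in\pi_1Y$, the midpoint of $[v,gv]$ is
the fixed point of $g$ nearest to $v$, and it lies on $[v,z]$. Of the two midpoints for $g=a$ and
$g=b$, the one farther from $v$ is fixed by both $a$ and $b$. It therefore equals $z$.

For that choice of $g$, equation (\ref{e}) shows that $z$ is also the midpoint of $[v,\varphi(g)v]$.
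The element $s$ maps this segment onto $[v,gv]$, so $sz=z$. Thus $\pi_1H$ fixes $z$, and $(**)$
holds. Theorem \ref{5.3} finishes the proof.
\end{proof}

The next proposition is essentially due to L\^e \cite{L1} and to L\^e and Tran \cite{LT}. Our method
gives a short proof.

\begin{proposition}\label{7.3}
Exteriors of two-bridge knots and of non-split two-bridge links are boundary-finite.
\end{proposition}
\begin{proof}
The standard presentation writes the exterior as $H[\nu]$, with $\pi_1H=\langle a,b\rangle$. The
meridians $a$ and $b$ are represented by curves in $\partial H-\nu$. The relator $\nu$ is a cyclic
word in which letters $a^{\pm1}$ and $b^{\pm1}$ alternate.

In the situation of $(**)$, each of $a$, $b$ and $\nu$ has a fixed point. Suppose the fixed sets of
$a$ and $b$ were disjoint. Then $a^{\pm1}$ and $b^{\pm1}$ would move the respective end edges of the
segment joining these sets. The alternating word $\nu$ would then translate along an axis, which is
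impossible. So $a$ and $b$ have a common fixed point.
\end{proof}

\noindent{\it Proof of Theorem \ref{1.3}:\/}
The manifold $W$ is boundary-finite, by Propositions \ref{7.2} and \ref{7.3}. It has $b_1(W)=1$, and
every closed incompressible surface in it is boundary parallel \cite{CJR,FH,HT}. Let $M=W(\mu)$.

(a) Suppose $\mu$ is a boundary slope. By \cite[Theorem 2.0.3]{CGLS}, one of four things happens:
\begin{itemize}
\item $M$ is Haken;
\item $M$ is a connected sum of two lens spaces;
\item $W$ contains a closed essential surface;
\item $W$ fibers with a planar fiber of slope $\mu$.
\end{itemize}
The third case is excluded, and in the other three $M$ has an essential surface. So if $M$ has none,
then $\mu$ is not a boundary slope. In particular it is not $PSL_2$-detected, and Theorem
\ref{1.2}(a) applies.

(b) An essential surface in $M$ cannot be isotoped into $W$. The usual minimal position argument
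therefore shows that $\mu$ is a boundary slope. The slope of a fiber or of a Seifert surface is
detected by a curve of abelian characters.

For a two-bridge knot, every nonzero boundary slope is $SL_2$-detected, by Ohtsuki \cite{O}.

For a bundle, Segerman \cite{Seg} proved that the slope of every essential surface other than a fiber
or a semi-fiber is detected. If the trace is odd, then $H_1(W;\Z/2)=\Z/2$. So $\pi_1W$ does not map
onto $\Z/2*\Z/2$, and $W$ has no semi-fiber. Also $H^2(W;\Z/2)=0$, since $\chi(W)=0$, so detection by
$PSL_2$ and by $SL_2$ agree.

In all cases Theorem \ref{1.2}(b) applies. Finite generation of $\Sk(M)$ would imply that of
$\Sk(M;R_\Q)$, by Proposition \ref{2.1}(2).\hfill$\Box$

\section{Generalizations and Speculations.}\label{8}

Theorem \ref{5.3} can be iterated, and it places no restriction on the genus. By Culler--Shalen
theory, a failure of $(*)$ produces an essential surface in $N$ whose boundary is nonempty and
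parallel to curves of $\nu$. So boundary-finiteness survives every handle addition for which no such
surface exists.

For example, combine Proposition \ref{7.3} with Hatcher's finiteness theorem for boundary slopes
\cite{H}. All but finitely many fillings of one cusp of a hyperbolic two-bridge link are then
boundary-finite, and Theorem \ref{1.2} applies to each of them.

Theorem \ref{1.2} also ties the conjecture of \cite{DKS2} to a classical question. Let $W$ be
boundary-finite, with $b_1(W)=1$ and no closed essential surface. Suppose $W$ had a boundary slope
$\mu$ that is not $PSL_2$-detected. Then $W(\mu)$ would contain an essential surface by \cite{CGLS},
while its skein module over $R_\Q$ would be finitely generated. This would refute the conjecture in
its form over $R_\Q$.

Three things remain unproved here.
\begin{enumerate}
\item[1.] Our finite generation results invert finitely many unspecified integer primes. The
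conjecture predicts that none need be inverted.
\item[2.] Theorem \ref{1.2}(b) does not cover slopes detected only by projective representations that
do not lift. This is why Theorem \ref{1.3}(b) assumes odd trace.
\item[3.] We do not know whether every knot exterior without closed essential surfaces is
boundary-finite. The surface given by a failure of $(**)$ is essential in a handlebody, but it may
compress once the 2-handles are attached. A positive answer would extend Theorem \ref{1.3}(a) to every
closed manifold that contains such a knot exterior.
\end{enumerate}

\end{document}
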